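\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\LL}{\mathcal L}
\newcommand{\ol}{\overline}
\newcommand{\vep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\MM}[2]{\ensuremath{(\mathrm M_{#1,#2})}}

\title[Parabolic Minkowski convolutions with free weights]{Parabolic Minkowski convolutions with free weights\\ and sharp exponents in time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35D40, 35K20, 35E10, 52A40}
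\keywords{power concavity, Minkowski addition, Firey addition, viscosity solutions}

\begin{document}

\begin{abstract}
Ishige, Liu and Salani proved that the parabolic Minkowski convolution of solutions of fully nonlinear equations is a subsolution, under a restriction on the time exponent $\alpha$ which for the heat operator reads $\alpha\ge1/2$. We enlarge the convolution by optimizing over its weights. The enlarged convolution remains a subsolution beyond this restriction, with no assumption of regularity, time monotonicity or boundary growth. For scale invariant equations the restriction is replaced by a necessary and sufficient condition. For example, if $\partial_tu=\Delta u+1$ in a convex domain with zero data, then $u(x,\tau^3)^{1/3}$ is concave in $(x,\tau)$. We also obtain sharp exponents for the Pucci operator, for every $q$-Laplacian, and for porous medium equations in a range left open before.
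\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

Let $m\ge2$, let $\lambda\in(0,1)^m$ satisfy $\sum_i\lambda_i=1$, and let $\Omega_1,\dots,\Omega_m\subset\R^n$ be nonempty bounded open sets. Put $\Omega_\lambda=\sum_i\lambda_i\Omega_i$. For $i=\lambda,1,\dots,m$ we write $Q_i=\Omega_i\times(0,\infty)$ and consider
\begin{equation}\label{P}
\partial_tu+F_i(x,t,u,\nabla u,\nabla^2u)=0\quad\text{in }Q_i,\qquad u=0\quad\text{on }\partial Q_i.
\end{equation}
Let $M_p$ be the $p$-mean with weights $\lambda$. We ask for which $\alpha$ and $p$ the positive solutions $u_i$ of these problems satisfy
\begin{equation}\tag{$\mathrm M_{\alpha,p}$}
u_\lambda\Big(\sum_i\lambda_ix_i,\ M_\alpha(t_1,\dots,t_m)\Big)\ge M_p\big(u_1(x_1,t_1),\dots,u_m(x_m,t_m)\big)
\end{equation}
for all $(x_i,t_i)\in Q_i$. If all the problems coincide and the domain is convex, this is \emph{$\alpha$-parabolic $p$-concavity}; for $\alpha,p>0$ it means that $u(x,\tau^{1/\alpha})^p$ is concave. For solutions that increase in time, \MM{\alpha}{p} becomes stronger as $p$ increases and as $\alpha$ decreases.

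The question has its origin in Kennington's power concavity theorem \cite{Ke} and in Borell's parabolic convexity \cite{Bo}. Ishige and Salani \cite{IS1,IS2} treated semilinear heat equations; see \cite{Sa} for the elliptic theory. Ishige, Liu and Salani \cite{ILS} extended these results to fully nonlinear equations, building on the method of Alvarez, Lasry and Lions \cite{ALL}. To recall their main theorem for $0<p<1$, set
\[
J_p(r,\xi,X)=\Big(r^{\frac1p},\ \tfrac1pr^{\frac1p-1}\xi,\ \tfrac1pr^{\frac1p-1}X+\tfrac{1-p}{p^2}r^{\frac1p-2}\xi\otimes\xi\Big).
\]
Suppose that the operators $r^kF_i(x,\tau^{1/\alpha},J_p(r,\xi,X))$ satisfy a convexity condition, called (H2) there, that $0<\alpha\le1$, and that
\begin{equation}\tag{H1}
\frac1p-1+k\le0\qquad\text{or}\qquad\alpha\Big(\frac1p-1+k\Big)\ge1.
\end{equation}
Suppose also that the domains are smooth and that the $u_i$ are locally Lipschitz in space, monotone in time, and grow fast enough away from $\partial Q_i$. Then, by \cite[Theorem 1.1]{ILS}, the parabolic Minkowski convolution is a subsolution in $Q_\lambda$. This convolution is the smallest function that can replace $u_\lambda$ in \MM{\alpha}{p}, so a comparison principle gives the inequality.

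For the heat operator, $k=3-1/p$ and (H1) becomes $\alpha\ge1/2$. The same bound appears in \cite{IS1,IS2} and in the recent work of Gallo, Moraschi and Squassina \cite{GMS}, which uses a concavity maximum principle. For $\partial_tu=\Delta u^\sigma+f$, condition (H1) excludes the range $(\sigma-1)/2<p<\sigma-1$, as noted in \cite[Section 5.5]{ILS}. The results of \cite{DHL,Lee,ILS2,CW} on nonlinear diffusions concern a different problem, the preservation of spatial concavity in the absence of a source.

Our purpose is to go beyond (H1). That condition makes the coefficient of the time derivative in the transformed equation convex in two variables, the time and the value of the solution. We let the weights of the convolution vary and maximize over them too. The resulting Lagrange condition puts the relevant pairs (time, value), after rescaling, on one straight line with nonnegative slope and intercept. Convexity is then needed only along such lines.

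The weights we use are those by which Lutwak, Yang and Zhang \cite{LYZ} extended Firey's addition to nonconvex sets; see \cite{RX,HX} for functional and fiberwise versions. We apply them to the time and the value, and keep Minkowski addition in space.

\subsection{Assumptions and main results}

Throughout, $F_i$ is continuous on $Q_i\times(0,\infty)\times(\R^n\setminus\{0\})\times\Sn$ and nonincreasing in the matrix variable. We assume that there are an even integer $N\ge4$ and continuous functions, denoted by $F_i(x,t,r,0,0)$, such that for every $C>0$
\begin{equation}\label{sing}
F_i(x,t,r,\xi,X)\to F_i(x,t,r,0,0)\quad\text{as }\xi\to0\text{ with }|X|\le C|\xi|^{\frac{N-2}{N-1}},
\end{equation}
locally uniformly in $(x,t,r)$. This covers the mildly singular operators of \cite{ILS}, and also the $q$-Laplacian with $1<q<2$. Subsolutions of \eqref{P} are nonnegative and upper semicontinuous, vanish on $\partial Q_i$, and are tested where they are positive; see Definition~\ref{def}.

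Fix $\alpha,p,T>0$ and $0<\theta<1$. Given subsolutions $u_1,\dots,u_m$, put $v_i(x,\tau)=u_i(x,\tau^{1/\alpha})^p$. Let
\[
W_\theta=\Big\{\omega\in\R^m:\ \omega_i=\lambda_i^\theta\mu_i^{1-\theta},\ \ \mu_i\ge0,\ \ \sum_i\mu_i\le1\Big\},
\]
and define on $\ol Q_\lambda$
\begin{equation}\label{V}
\begin{split}
V(x,\tau)=\max\Big\{\sum_i\omega_iv_i(x_i,\tau_i):\ &\omega\in W_\theta,\ (x_i,\tau_i)\in\ol\Omega_i\times[0,T],\\
&\sum_i\lambda_ix_i=x,\ \ \sum_i\omega_i\tau_i\le\tau\Big\}.
\end{split}
\end{equation}
We call $U(x,t)=V(x,t^\alpha)^{1/p}$ the \emph{convolution with free weights}. The cutoff $T$ only provides compactness. Since $\lambda\in W_\theta$, the function $U$ dominates the convolution of \cite{ILS} on any given bounded time interval when $T$ is large.

The equation for $v_i$ is $E_i(x,\tau,v,\partial_\tau v,\nabla v,\nabla^2v)=0$, where
\[
E_i(x,\tau,r,\eta,\xi,X)=\frac\alpha p\,r^{\frac1p-1}\tau^{1-\frac1\alpha}\eta+F_i\big(x,\tau^{\frac1\alpha},J_p(r,\xi,X)\big).
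\]
Our structure condition involves the following data: a nonempty set $I\subset\{1,\dots,m\}$; numbers $\mu_i,r_i>0$, points $(x_i,\tau_i)\in Q_i$ and matrices $X_i\in\Sn$ for $i\in I$; points $x_i\in\ol\Omega_i$ for $i\notin I$; and $\tau>0$, $\eta\ge0$, $b\ge0$, $\xi\in\R^n$, $Y\in\Sn$. We always write
\begin{gather*}
s_i=\lambda_i/\mu_i,\qquad\omega_i=\mu_is_i^\theta,\qquad\hat r_i=s_i^\theta r_i,\qquad\hat\tau_i=s_i^\theta\tau_i,\\
x=\sum_{i=1}^m\lambda_ix_i,\qquad r=\sum_I\omega_ir_i=\sum_I\mu_i\hat r_i,\qquad\bar\mu=\sum_I\mu_i.
\end{gather*}
These data form a \emph{configuration} if the following hold.
\begin{enumerate}
\item[(C1)] $\bar\mu\le1$, with equality if $b>0$; and $\sum_I\mu_i\hat\tau_i\le\tau$, with equality if $\eta>0$.
\item[(C2)] $\hat r_i=\eta\hat\tau_i+b$ for every $i\in I$.
\item[(C3)] $\sum_I\omega_i\la X_iz_i,z_i\ra\le\la Yz,z\ra$ whenever $z_i\in\R^n$ and $z=\sum_I\lambda_iz_i$. If $\xi=0$, then $Y$ and all the $X_i$ vanish.
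\end{enumerate}
The new constraint is (C2). Together with (C1) it gives
\begin{equation}\label{line}
r=\eta\tau+b.
\end{equation}
The structure condition is this.
\begin{enumerate}
\item[(H)] For every configuration,
\[
E_i(x_i,\tau_i,r_i,\eta,s_i^{1-\theta}\xi,X_i)\le0\ \text{ for all }i\in I\quad\Longrightarrow\quad E_\lambda(x,\tau,r,\eta,\xi,Y)\le0.
\]
\end{enumerate}

\begin{thm}[Subsolution property]\label{thm1}
Let $u_i$ be a subsolution of \eqref{P} for $i=1,\dots,m$. If {\rm(H)} holds, then $U$ is a subsolution of \eqref{P} with $i=\lambda$. It is enough that {\rm(H)} hold for the configurations in which
\begin{equation}\label{apriori}
r_i=v_i(x_i,\tau_i),\qquad\eta\le\liminf_{h\to0+}\frac{v_i(x_i,\tau_i)-v_i(x_i,\tau_i-h)}h\qquad(i\in I).
\end{equation}
\end{thm}

The gain over (H1) is clearest for scale invariant equations. Let all the problems \eqref{P} have the equation
\begin{equation}\label{hom}
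\partial_tu+L(u,\nabla u,\nabla^2u)=1,\qquad\text{where } L(r,0,0)=0.
\end{equation}
A source $u^\gamma$ with $\gamma<1$ reduces to this one by a change of unknown. We assume the following.
\begin{enumerate}
\item[(L1)] There is $D>0$ such that $L(s^Dr,s^{D-1}\xi,s^{D-2}X)=L(r,\xi,X)$ for all $s>0$.
\item[(L2)] There are $p_0\in(0,1]$ with $Dp_0<1$, and $k\in[0,1]$, such that the operator $G(r,\xi,X)=r^kL(J_{p_0}(r,\xi,X))$ satisfies
\begin{equation}\label{Gconv}
G\Big(\sum_i\mu_ir_i,\xi,Y\Big)\le\sum_i\mu_iG(r_i,\xi,X_i)
\end{equation}
for all $\xi\ne0$ and all finite families of $\mu_i,r_i>0$ and $X_i,Y\in\Sn$ with $\sum_i\mu_i=1$ and
\begin{equation}\label{mat}
\sum_i\mu_i\la X_iz_i,z_i\ra\le\la Yz,z\ra\qquad\text{whenever }z=\sum_i\mu_iz_i.
\end{equation}
\end{enumerate}
Inequality \eqref{Gconv} is condition (H2) of \cite{ILS} for $L$, and $0\le k\le1$ is the same condition for the source. Nothing like (H1) is assumed. We write $L^+=\max\{L,0\}$.

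\begin{thm}[Sharp exponent in time]\label{thm2}
Assume {\rm(L1)} and {\rm(L2)}.
\begin{enumerate}
\item[(i)] Let $\alpha=p=p_0$ and $\theta=Dp_0$. For arbitrary subsolutions $u_1,\dots,u_m$, the convolution $U$ is a subsolution in $Q_\lambda$.
\item[(ii)] Let $u_\lambda,u_1,\dots,u_m$ be positive solutions. Assume that $\Omega_\lambda$ is convex, or that $L^+$ is nondecreasing in $r$, or that the comparison principle holds in $Q_\lambda$. Let $p\le1/D$ and $\max\{\alpha,p\}\ge p_0$. Then
\[
\MM{\alpha}{p}\ \text{ holds if and only if }\ \alpha\ge p.
\]
\end{enumerate}
\end{thm}

At $p=p_0<1$, condition (H1) would require $\alpha\ge p_0/(1-(1-k)p_0)$, which exceeds $p_0$ whenever $k<1$. Neither of the two bounds on the exponents in (ii) can be dropped; see Section~\ref{sec:opt}.

\subsection{Applications to parabolic power concavity}

Let $q>1$. Let $\LL(\xi,X)$ be continuous for $\xi\ne0$, convex and nonincreasing in $X$, and such that $\LL(a\xi,a'X)=a^{q-2}a'\LL(\xi,X)$ for $a,a'>0$. Up to sign, examples with $q=2$ are the Laplacian, the minimal Pucci operator, the Finsler Laplacian, and the normalized Laplacians with any exponent in $(1,\infty]$. The variational $q$-Laplacian $\Delta_q$ is an example for each $q>1$.

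\begin{cor}\label{cor1}
Let $\sigma>0$ and $\gamma<1$, and suppose that $d=\sigma(q-1)-\gamma$ satisfies $0<d\le(q+1)(1-\gamma)$. Let $u_\lambda,u_1,\dots,u_m$ be positive solutions of
\[
\partial_tu+\LL(\nabla u^\sigma,\nabla^2u^\sigma)=u^\gamma\quad\text{in }Q_i,\qquad u=0\quad\text{on }\partial Q_i.
\]
Assume that $\Omega_\lambda$ is convex or that $(\sigma+\gamma-1)(q-1)\ge\max\{\gamma,0\}$. If
\[
p\le\frac dq\qquad\text{and}\qquad\max\{(1-\gamma)\alpha,\,p\}\ge\frac d{q+1},
\]
then \MM{\alpha}{p} holds if and only if $(1-\gamma)\alpha\ge p$.
\end{cor}

Thus, in any bounded convex domain and for the following values of $p$, a positive solution is $\alpha$-parabolically $p$-concave exactly when $\alpha\ge p$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l@{\qquad}l}
\partial_tu=\Delta u+1,&\frac13\le p\le\frac12;\\
\partial_tu=\Delta_qu+1\quad(1<q<\infty),&\frac{q-1}{q+1}\le p\le\frac{q-1}q;\\
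\partial_tu=\Delta u^\sigma+1\quad(0<\sigma\le3),&\frac\sigma3\le p\le\frac\sigma2.
\end{array}
\]
In the first line, the case $\alpha\ge1/2$ is the theorem of \cite{IS1}. For $2<\sigma<3$, the whole interval in the last line lies in the range excluded in \cite{ILS}.

Theorem~\ref{thm1} also gives exponents $\alpha<1/2$ for equations not of the form \eqref{hom}.

\begin{cor}\label{cor2}
For $i=\lambda,1,\dots,m$, let $u_i\in C^{2,1}(Q_i)\cap C(\ol Q_i)$ be a positive solution of $\partial_tu=\Delta u+f$ in $Q_i$ with $u=0$ on $\partial Q_i$.
\begin{enumerate}
\item[(a)] If $f=f(u)$ is continuous, concave and nonincreasing on $[0,\infty)$ with $f(0)=1$, then \MM{\alpha}{\alpha} holds for $1/3\le\alpha\le1/2$.
\item[(b)] If $f=t^\delta$ with $0\le\delta\le1/3$, then \MM{\alpha}{\alpha/(1+\delta)} holds for $1/3\le\alpha\le1/2$.
\item[(c)] If all the domains equal one convex domain, $f=f(x)>0$, and $f^{1/\beta}$ is concave for some $0<\beta<1$, then the solution is $\frac{2+\beta}6$-parabolically $\frac13$-concave.
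\end{enumerate}
\end{cor}

One would like Theorem~\ref{thm2}(ii) to hold for all $\alpha>0$. Section~\ref{sec:opt} shows that this is false for general $L$. For the particular equation $\partial_tu=\Delta u+1$, we have not been able to decide whether \MM{\alpha}{\alpha} holds for $0<\alpha<1/3$. The equation $\partial_tu=\Delta u^\sigma+1$ with $\sigma>3$ is not covered, and we do not claim that the exponent in Corollary~\ref{cor2}(c) is optimal.

\section{Preliminaries}

\subsection{Power means and free weights}

For $a\in(0,\infty)^m$ we put $M_p(a)=(\sum_i\lambda_ia_i^p)^{1/p}$ if $p\ne0$, and $M_0(a)=\prod_ia_i^{\lambda_i}$. This is strictly increasing in $p$ unless all the $a_i$ are equal. One convolution with free weights controls a whole family of the inequalities we are after.

\begin{lem}\label{lem:dom}
Let $u_i>0$ in $Q_i$ and $1\le\nu\le1/\theta$. If $(x_i,t_i)\in Q_i$ and $t_i^\alpha\le T$ for all $i$, then
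\[
U\Big(\sum_i\lambda_ix_i,\ t\Big)\ge M_{\nu p}\big(u_1(x_1,t_1),\dots,u_m(x_m,t_m)\big)\quad\text{for all }t\ge M_{\nu\alpha}(t_1,\dots,t_m).
\]
\end{lem}

\begin{proof}
Put $\tau_i=t_i^\alpha$, $r_i=v_i(x_i,\tau_i)$, $M=M_\nu(r_1,\dots,r_m)$ and $\omega_i=\lambda_i(r_i/M)^{\nu-1}$. These weights correspond to $\mu_i=\lambda_i(r_i/M)^{(\nu-1)/(1-\theta)}$. Since $0\le(\nu-1)/(1-\theta)\le\nu$, Jensen's inequality gives $\sum_i\mu_i\le1$, so $\omega\in W_\theta$. Moreover $\sum_i\omega_ir_i=M$, and $\sum_i\omega_i\tau_i\le M_\nu(\tau_1,\dots,\tau_m)\le t^\alpha$ by H\"older's inequality. Hence $V(\sum_i\lambda_ix_i,t^\alpha)\ge M$.
\end{proof}

\subsection{Viscosity solutions}

Here we drop the index $i$. A $C^2$ function $\phi$ is \emph{flat} at $(x_0,t_0)$ if it has the form $C|x-x_0|^N+g(t)$. It is \emph{admissible} there if it is flat or if $\nabla\phi(x_0,t_0)\ne0$. Test functions of this type go back to \cite{ISo,OS}.

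\begin{defi}\label{def}
An upper semicontinuous function $u:\ol Q\to[0,\infty)$ that vanishes on $\partial Q$ is a \emph{subsolution} of \eqref{P} if
\[
\partial_t\phi+F(x_0,t_0,u,\nabla\phi,\nabla^2\phi)\le0\quad\text{at }(x_0,t_0)
\]
whenever $u(x_0,t_0)>0$ and an admissible $\phi$ touches $u$ locally from above at $(x_0,t_0)$. A \emph{positive solution} is a continuous subsolution that is positive in $Q$ and satisfies the opposite inequality for admissible functions touching from below in $Q$.
\end{defi}

Definition~\ref{def} is compatible with smooth changes of the unknown and of the time that have positive derivative. Indeed, if $\phi=C|x-x_0|^N+g(t)$ and $\psi$ is smooth, then $\psi(\phi)$ lies locally between the two flat functions $\pm C'|x-x_0|^N+\psi(g(t))$. In particular, $u$ is a subsolution if and only if $v=u(x,\tau^{1/\alpha})^p$ is a subsolution of $E=0$ in the same sense.

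\begin{rmk}\label{rmk:usual}
If $F$ is continuous at $(\xi,X)=(0,0)$, Definition~\ref{def} agrees on $\{u>0\}$ with the usual definition through the lower semicontinuous envelope $F_*$. One implication is clear, and the other is the argument of \cite{BG}. Let $u-\phi$ have a strict local maximum, and let $(x_j,y_j,t_j)$ maximize $u(x,t)-\phi(y,t)-j|x-y|^N$ nearby. If $x_j\ne y_j$, test with $\phi(x-x_j+y_j,t)$, whose gradient at $(x_j,t_j)$ is nonzero. If $x_j=y_j$, test with the flat function $j|x-y_j|^N+\phi(y_j,t)$, and note that $\nabla\phi=0$ and $\nabla^2\phi\ge0$ at $(y_j,t_j)$. In both cases $\partial_t\phi+F_*\le0$ follows as $j\to\infty$.
\end{rmk}

\begin{lem}\label{lem:past}
The inequalities in Definition~{\rm\ref{def}} remain valid if the admissible function $\phi$ touches $u$ only relative to $\{t\le t_0\}$.
\end{lem}

\begin{proof}
We treat subsolutions, the other case being symmetric. Adding $|x-x_0|^N+(t-t_0)^2$ to $\phi$ makes the contact strict. Then $u-\phi-j(t-t_0)_+^3$ has local maximum points $(x_j,t_j)\to(x_0,t_0)$ with $u(x_j,t_j)\to u(x_0,t_0)$. For large $j$ the function $\phi+j(t-t_0)_+^3$ is admissible at $(x_j,t_j)$, and the added term has nonnegative time derivative. Thus $\partial_t\phi+F\le0$ at $(x_j,t_j)$. Now let $j\to\infty$, using \eqref{sing} if $\phi$ is flat.
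\end{proof}

We shall use the theorem on sums \cite[Theorem 3.2]{CIL}. Let the functions $w_i$ be upper semicontinuous, let $\Psi$ be $C^2$, and let $\sum_iw_i(\zeta_i)-\Psi(\zeta)$ have a local maximum at a point where $\Psi$ has Hessian $A$. Then for each $\vep>0$ there are matrices $\mathcal X_i$ such that $(\nabla_{\zeta_i}\Psi,\mathcal X_i)\in\ol J^{2,+}w_i$ at that point and $\operatorname{diag}(\mathcal X_i)\le A+\vep A^2$. We apply this in the variables $(x,t)\in\R^{n+1}$. By continuity, the viscosity inequalities hold for elements of the closed semijets with nonzero spatial gradient.

\section{The convolution with free weights}

\subsection{Maximizers and the Lagrange condition}

The maximum in \eqref{V} is attained, and $V$ is upper semicontinuous, because the parameters range over a compact set and $\ol\Omega_\lambda=\sum_i\lambda_i\ol\Omega_i$. Clearly $V$ is nonnegative and nondecreasing in $\tau$.

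Moreover $V=0$ on $\partial Q_\lambda$. Indeed, if $\tau=0$, then for each $i$ either $\omega_i=0$ or $\tau_i=0$. If $x\in\partial\Omega_\lambda$, then every $x_i$ lies on $\partial\Omega_i$, since $\sum_i\lambda_ix_i\in\Omega_\lambda$ as soon as one $x_i$ lies in $\Omega_i$.

\begin{lem}\label{lem:lag}
Let a $C^2$ function $\phi$ touch $V$ from above at $(x,\tau)\in Q_\lambda$, where $V(x,\tau)>0$, and put $\eta=\partial_\tau\phi(x,\tau)$. Then $\eta\ge0$. Moreover, there are a maximizer in \eqref{V} and a number $b\ge0$ such that, with $I=\{i:\mu_i>0\}$, the values $r_i=v_i(x_i,\tau_i)$ are positive for $i\in I$ and {\rm(C1)}, {\rm(C2)} and \eqref{apriori} hold.
\end{lem}

\begin{proof}
Take any maximizer, and replace $\mu_i$ by $0$ whenever $v_i(x_i,\tau_i)=0$. The result is again a maximizer. The set $I$ is nonempty, and $(x_i,\tau_i)\in Q_i$ for $i\in I$, because $r_i>0$.

Since $V$ is nondecreasing in $\tau$, we have $\eta\ge0$. Let $\rho=\tau-\sum_I\omega_i\tau_i\ge0$. If $\rho>0$, then $V(x,\cdot)$ is constant on $[\tau-\rho,\tau]$, and so $\eta=0$. As $\omega_i\tau_i=\mu_i\hat\tau_i$, this proves the second half of (C1).

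Now keep the points fixed and vary the weights. With $\omega_i'=\lambda_i^\theta(\mu_i')^{1-\theta}$, the $C^1$ function
\[
\mu'\longmapsto\sum_I\omega_i'r_i-\phi\Big(x,\ \rho+\sum_I\omega_i'\tau_i\Big)
\]
has a local maximum at $\mu$ on the set $\{\mu'\in(0,\infty)^I:\sum_I\mu_i'\le1\}$. Its partial derivatives at $\mu$ are therefore equal to one nonnegative number, which vanishes if $\bar\mu<1$. These derivatives are
\[
(1-\theta)s_i^\theta(r_i-\eta\tau_i)=(1-\theta)(\hat r_i-\eta\hat\tau_i).
\]
This gives (C2) and the first half of (C1). Finally, lowering one $\tau_i$ by a small $h>0$ gives
\[
\omega_i\big(v_i(x_i,\tau_i-h)-r_i\big)\le\phi(x,\tau-\omega_ih)-\phi(x,\tau),
\]
and \eqref{apriori} follows.
\end{proof}

\subsection{The subsolution property}

\begin{proof}[Proof of Theorem~{\rm\ref{thm1}}]
Let $\phi$ be as in Lemma~\ref{lem:lag} and admissible, and take the maximizer given there, so that $r=V(x,\tau)$. Put $\xi=\nabla\phi(x,\tau)$. Let $\bar v_i$ equal $v_i$ up to time $T$ and $0$ afterwards. By Lemma~\ref{lem:past}, $\bar v_i$ is a subsolution of $E_i=0$. Define the linear map
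\[
\Pi\big((z_i,h_i)_{i\in I}\big)=\Big(\sum_I\lambda_iz_i,\ \sum_I\omega_ih_i\Big).
\]
By \eqref{V}, the function
\begin{equation}\label{max}
(z_i,h_i)_{i\in I}\longmapsto\sum_I\omega_i\bar v_i(x_i+z_i,\tau_i+h_i)-\phi\Big((x,\tau)+\Pi\big((z_i,h_i)_{i\in I}\big)\Big)
\end{equation}
has a local maximum at the origin. Times larger than $T$ cause no difficulty, since replacing them by $T$ preserves the constraints and does not decrease the sum.

\smallskip
\noindent\textbf{Case 1: $\phi$ is flat.}
Fix $i\in I$ and set the other variables in \eqref{max} to zero. We see that $\bar v_i$ is touched from above at $(x_i,\tau_i)$ by a flat function with time derivative $\eta$. Hence $E_i(x_i,\tau_i,r_i,\eta,0,0)\le0$ for all $i\in I$, and (H) gives $E_\lambda(x,\tau,r,\eta,0,0)\le0$.

\smallskip
\noindent\textbf{Case 2: $\xi\ne0$.}
Let $B$ be the space-time Hessian of $\phi$ at $(x,\tau)$. The test function in \eqref{max} has Hessian $A=\Pi^{\mathsf T}B\Pi$, and
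\[
A+\vep A^2=\Pi^{\mathsf T}B_\vep\Pi,\qquad B_\vep=B+\vep B\Pi\Pi^{\mathsf T}B.
\]
Since $\lambda_i/\omega_i=s_i^{1-\theta}$, the theorem on sums provides matrices $\mathcal X_i$ with
\[
\big((s_i^{1-\theta}\xi,\eta),\mathcal X_i\big)\in\ol J^{2,+}\bar v_i(x_i,\tau_i),\qquad\operatorname{diag}(\omega_i\mathcal X_i)\le\Pi^{\mathsf T}B_\vep\Pi.
\]
Let $X_i$ and $Y_\vep$ be the spatial blocks of $\mathcal X_i$ and $B_\vep$. Restricting the matrix inequality to $h_i=0$ gives (C3) with $Y=Y_\vep$. Also $E_i(x_i,\tau_i,r_i,\eta,s_i^{1-\theta}\xi,X_i)\le0$ for $i\in I$. By (H), $E_\lambda(x,\tau,r,\eta,\xi,Y_\vep)\le0$. Since $Y_\vep\to\nabla^2\phi(x,\tau)$ as $\vep\to0$, the proof is complete.
\end{proof}

\section{Scale invariant equations}

In this section we assume (L1) and (L2), and put $\theta=Dp_0\in(0,1)$. In terms of $\tilde L=L\circ J_{p_0}$, condition (L1) reads
\begin{equation}\label{scal}
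\tilde L(s^\theta r,s^{\theta-1}\xi,s^{\theta-2}X)=\tilde L(r,\xi,X)\qquad(s>0).
\end{equation}

\subsection{Two convexity lemmas}

\begin{lem}\label{lem:sub}
Under \eqref{mat}, inequality \eqref{Gconv} also holds when $\sum_i\mu_i<1$. Moreover,
\begin{equation}\label{subhom}
L(ar,a\xi,aX)\le L^+(r,\xi,X)\qquad\text{for }0<a<1.
\end{equation}
\end{lem}

\begin{proof}
For fixed $\xi\ne0$ and $X$, \eqref{scal} and \eqref{sing} give
\[
\tilde L(s^{-\theta},\xi,X)=\tilde L(1,s^{\theta-1}\xi,s^{\theta-2}X)\to0\qquad\text{as }s\to\infty.
\]
Hence $G(r_0,\xi,X)\to0$ as $r_0\to0$. Let $\mu_0=1-\sum_i\mu_i$ and $\vep>0$. If $K$ is large, then for all $z,z_0\in\R^n$
\[
\la Yz,z\ra-\mu_0K|z_0|^2\le\big\la(Y+\vep\,\mathrm{Id})(z+\mu_0z_0),\ z+\mu_0z_0\big\ra.
\]
So we may apply (L2) with the additional triple $(\mu_0,r_0,-K\,\mathrm{Id})$ and with $Y+\vep\,\mathrm{Id}$ in place of $Y$. Letting $r_0\to0$ and then $\vep\to0$ proves the first assertion.

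For a single weight $\mu\in(0,1)$, this assertion gives $G(\mu r,\xi,X/\mu)\le\mu G(r,\xi,X)$. By \eqref{scal} with $s=1/\mu$,
\[
\tilde L\big(\mu^{1-\theta}(r,\xi,X)\big)=\tilde L(\mu r,\xi,X/\mu)\le\mu^{1-k}\tilde L(r,\xi,X).
\]
The map $J_{p_0}$ is bijective and positively homogeneous of degree $1/p_0$, and $\mu^{1-k}\le1$. Thus \eqref{subhom} follows.
\end{proof}

The next lemma takes the place of (H1).

\begin{lem}[Concavity along the line]\label{lem:key}
Let $c\ge0$, $0\le k\le1$ and $\Phi(r,\tau)=r^k\big(1-\eta(r/\tau)^c\big)$. For every configuration with $r_i\le\tau_i$ for all $i\in I$,
\[
\sum_I\mu_i\Phi(\hat r_i,\hat\tau_i)\le\Phi(r,\tau).
\]
\end{lem}

\begin{proof}
If $\eta=0$, then $\hat r_i=r=b>0$ and $\bar\mu=1$, so equality holds. If $b=0$, then $\hat r_i/\hat\tau_i=r/\tau=\eta\le1$, and the claim follows from $\sum_I\mu_i\hat r_i^k\le\bar\mu^{1-k}r^k\le r^k$.

Let $\eta,b>0$. Then $\bar\mu=1$ and $\tau=\sum_I\mu_i\hat\tau_i$. Put $\ell(\zeta)=\eta\zeta+b$. By (C2) and \eqref{line}, it suffices to show that $\varphi(\zeta)=\Phi(\ell(\zeta),\zeta)$ is concave on the interval $\{\zeta>0:\ell(\zeta)\le\zeta\}$, which contains every $\hat\tau_i$. On this interval
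\[
\kappa:=\frac{\eta\zeta}\ell\in(0,1),\qquad y:=\eta\Big(\frac\ell\zeta\Big)^c=\kappa\Big(\frac\ell\zeta\Big)^{c+1}\in(0,1).
\]
For any $a\in\R$, differentiation gives
\begin{equation}\label{second}
\frac{\zeta^2(\ell^a\zeta^{-c})''}{\ell^a\zeta^{-c}}=a(a-1)\kappa^2-2ac\kappa+c(c+1).
\end{equation}
For $a=k+c$ the right side equals
\[
-k(1-k)\kappa^2+c(1-\kappa)\big[(c+1)(1-\kappa)+2(1-k)\kappa\big].
\]
Since $\varphi=\ell^k-\eta\ell^{k+c}\zeta^{-c}$ and $\zeta^2(\ell^k)''=-k(1-k)\kappa^2\ell^k$, we conclude that
\[
-\frac{\zeta^2\varphi''}{\ell^k}=k(1-k)\kappa^2(1-y)+cy(1-\kappa)\big[(c+1)(1-\kappa)+2(1-k)\kappa\big]\ge0.\qedhere
\]
\end{proof}

\subsection{The sharp exponent}

\begin{proof}[Proof of Theorem~{\rm\ref{thm2}}]
(i) Put $c=1/p_0-1\ge0$. For $\alpha=p=p_0$, all the operators $E_i$ are equal to
\[
E=\eta(r/\tau)^c-1+\tilde L(r,\xi,X)=r^{-k}\big(G(r,\xi,X)-\Phi(r,\tau)\big).
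\]
By Lemma~\ref{lem:init} we have $u_i\le t$, that is, $v_i\le\tau$. It is therefore enough to check (H) for configurations with $r_i\le\tau_i$.

Set $\hat X_i=s_i^{\theta-2}X_i$. By \eqref{scal}, the hypothesis in (H) says that
\[
G(\hat r_i,\xi,\hat X_i)\le\Phi(\hat r_i,\hat\tau_i)\qquad(i\in I).
\]
Replacing $z_i$ by $z_i/s_i$ in (C3), we see that $\hat X_i$ and $Y$ satisfy \eqref{mat}. By (L2) and Lemmas~\ref{lem:sub} and~\ref{lem:key},
\[
G(r,\xi,Y)\le\sum_I\mu_iG(\hat r_i,\xi,\hat X_i)\le\sum_I\mu_i\Phi(\hat r_i,\hat\tau_i)\le\Phi(r,\tau).
\]
If $\xi=0$, the first inequality holds because both sides vanish. This proves (H), and Theorem~\ref{thm1} applies.

(ii) Let $U$ be the convolution in (i), and let an admissible $\phi$ touch $U$ from above at a point where $U>0$. Apply Lemma~\ref{lem:lag} to $\phi(x,\tau^{1/p_0})^{p_0}$. Since $V\le\tau$, \eqref{line} gives $0\le\eta\tau\le r\le\tau$. Hence, at the point of contact,
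\begin{equation}\label{ut}
0\le\partial_t\phi=\eta(r/\tau)^c\le1.
\end{equation}
By Lemma~\ref{lem:comp}, or by the comparison principle if that is assumed, $U\le u_\lambda$ for every $T$.

Suppose that $\alpha\ge p$, so that also $\alpha\ge p_0$. Then $p'=\max\{p,p_0\}$ satisfies $p\le p'\le\alpha$, and $\nu=p'/p_0$ lies in $[1,1/\theta]$. Lemma~\ref{lem:dom} and the monotonicity of the means give \MM{\alpha}{p}.

Conversely, assume \MM{\alpha}{p}. Fix $x_i\in\Omega_i$, and take $t_i=\vep a_i$ with positive numbers $a_i$ that are not all equal. Divide by $\vep$ and let $\vep\to0$. Lemma~\ref{lem:init} yields $M_\alpha(a)\ge M_p(a)$, and so $\alpha\ge p$.
\end{proof}

\section{Applications}

\subsection{Doubly nonlinear equations}

\begin{proof}[Proof of Corollary~{\rm\ref{cor1}}]
The function $u^{1-\gamma}/(1-\gamma)$ solves \eqref{hom} with
\[
L(r,\xi,X)=C\,r^e\,\LL\Big(\xi,\ X+(a-1)\frac{\xi\otimes\xi}r\Big),\qquad a=\frac\sigma{1-\gamma},\quad e=\frac d{1-\gamma}-(q-1),
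\]
and a constant $C>0$. Since $|\LL(\xi,X)|\le C'|\xi|^{q-2}|X|$, condition \eqref{sing} holds with $L(r,0,0)=0$ when $N>q/(q-1)$. Condition (L1) holds with $D=q(1-\gamma)/d$. Choose
\[
p_0=\frac d{(q+1)(1-\gamma)}\le1,\qquad k=0.
\]
Then $Dp_0=q/(q+1)<1$. Since $e/p_0+(1/p_0-1)(q-1)=2$, we find
\[
G(r,\xi,X)=C''\LL\Big(\xi,\ r^2X+\Big(\frac a{p_0}-1\Big)r\,\xi\otimes\xi\Big),\qquad C''>0.
\]
As in \cite[Section 5.1]{ILS}, taking $z_i=r_iz'$ in \eqref{mat} gives $\sum_i\mu_ir_i^2X_i\le(\sum_i\mu_ir_i)^2Y$. The monotonicity and convexity of $\LL$ now give (L2).

If $(\sigma+\gamma-1)(q-1)\ge\max\{\gamma,0\}$, then $a\ge1$ and $e\ge0$, so $L^+$ is nondecreasing in $r$. Finally, \MM{\alpha}{p} for $u$ is \MM{\alpha}{p/(1-\gamma)} for $u^{1-\gamma}$. The corollary follows from Theorem~\ref{thm2}(ii).
\end{proof}

\subsection{The heat equation with other sources}

\begin{proof}[Proof of Corollary~{\rm\ref{cor2}}]
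Put $c=1/\alpha-1$. Then
\[
pr^{3-\frac1p}E=Z(x,\tau,r)-r^2\tr X-\frac{1-p}p\,r|\xi|^2,\qquad Z=\alpha\eta r^2\tau^{-c}-pr^{3-\frac1p}f,
\]
where $f$ is evaluated at $(x,\tau^{1/\alpha},r^{1/p})$. Given a configuration, let $a_i=\omega_i^3/\lambda_i^2=\mu_is_i^{3\theta-2}$. Taking $z_i=(\omega_ir_i/\lambda_i)z'$ in (C3) gives $\sum_Ia_ir_i^2X_i\le r^2Y$. Also $\sum_Ia_ir_i|s_i^{1-\theta}\xi|^2=r|\xi|^2$. Hence (H) follows from
\begin{equation}\label{Z}
Z(x,\tau,r)\le\sum_Ia_iZ(x_i,\tau_i,r_i).
\end{equation}
Suppose that \eqref{Z} holds under \eqref{apriori}. By Theorem~\ref{thm1} and Remark~\ref{rmk:usual}, $U$ is a viscosity subsolution in the usual sense where it is positive. As $u_\lambda$ is classical and $f$ is nonincreasing in $u$, testing with $u_\lambda+\vep/(t_1-t)$ for arbitrary $\vep,t_1>0$ gives $U\le u_\lambda$. Lemma~\ref{lem:dom} then yields the stated exponents. It remains to prove \eqref{Z}.

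\smallskip
(a) Take $\alpha=p=1/3$ and $\theta=2/3$. Then $a_i=\mu_i$ and $3Z=\eta(r/\tau)^2-f(r^3)$. H\"older's inequality gives $r^3\le\sum_I\mu_ir_i^3$, so the assumptions on $f$ yield
\[
f(r^3)\ge\sum_I\mu_if(r_i^3)+1-\bar\mu.
\]
By the maximum principle $u_i\le t$. Lemma~\ref{lem:key} with $k=0$ and $c=2$ therefore gives
\[
\eta(r/\tau)^2\le\sum_I\mu_i\eta(r_i/\tau_i)^2+1-\bar\mu.
\]
Subtracting proves \eqref{Z}.

\smallskip
(b) Take $\alpha=1/3$, $p=1/(3+3\delta)$ and $\theta=2/3$. Then $a_i=\mu_i$, and
\[
3Z=\eta\Big(\frac r\tau\Big)^2-\frac1{1+\delta}\Big(\frac\tau r\Big)^{3\delta}
\]
takes the same value at $(\tau_i,r_i)$ and at $(\hat\tau_i,\hat r_i)$. Along the line $r=\eta\tau+b$ it is a convex nonincreasing function of $\tau$, because $\tau/(\eta\tau+b)$ is concave and nondecreasing and $3\delta\le1$. This proves \eqref{Z} if $\bar\mu=1$.

If $\bar\mu<1$, then $b=0$, and $3Z$ has the constant value $\eta^{-3\delta}\big(\eta^{3+3\delta}-\frac1{1+\delta}\big)$ on the line. This value is nonpositive, since $\eta=r_i/\tau_i$ and $u_i\le t^{1+\delta}/(1+\delta)$. So \eqref{Z} holds again.

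\smallskip
(c) Take $p=1/3$, $\theta=(2+\beta)/3$ and $\alpha=\theta/2$. Then
\[
a_i=\lambda_i^\beta\mu_i^{1-\beta},\qquad c=\frac{4-\beta}{2+\beta}>1,\qquad Z=\alpha\eta r^2\tau^{-c}-\tfrac13f(x).
\]
By H\"older's inequality and the concavity and positivity of $f^{1/\beta}$,
\[
\sum_Ia_if(x_i)\le\Big(\sum_I\lambda_if(x_i)^{1/\beta}\Big)^\beta\le f(x).
\]
Since $\theta(2-c)=\beta$, we have $a_ir_i^2\tau_i^{-c}=\mu_i\hat r_i^2\hat\tau_i^{-c}$. So we must show that $r^2\tau^{-c}\le\sum_I\mu_i\hat r_i^2\hat\tau_i^{-c}$ when $\eta>0$.

The function $f$ is bounded, positive and concave, hence superharmonic. Therefore $\partial_tu=e^{t\Delta}f$ is nonincreasing in $t$, where $e^{t\Delta}$ is the Dirichlet heat semigroup, and so $t\,\partial_tu\le u$. By \eqref{apriori},
\[
\frac{\eta\hat\tau_i}{\hat r_i}\le\frac p\alpha=\frac2{2+\beta}<1.
\]
In particular $b>0$ and $\bar\mu=1$. In the notation of \eqref{second}, every $\hat\tau_i$ lies in the interval where $\kappa\le2/(2+\beta)$. On this interval the right side of \eqref{second} with $a=2$ is
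\[
2(c-\kappa)^2-c(c-1)\ge\frac{2(2-\beta)^2-2(4-\beta)(1-\beta)}{(2+\beta)^2}=\frac{2\beta}{(2+\beta)^2}>0.
\]
Jensen's inequality completes the proof.
\end{proof}

\subsection{The bounds on the exponents}\label{sec:opt}

We first show that $p\le1/D$ is needed in Theorem~\ref{thm2}(ii). Suppose that \eqref{hom} has a bounded positive solution $u$ in the unit ball, as it does for the Laplacian. Then $R^Du(x/R,t/R^D)$ is a solution in the ball of radius $R$. Apply \MM{\alpha}{p} to balls of distinct radii $R_i$ and take suprema. This gives $M_1(R_1,\dots,R_m)\ge M_{Dp}(R_1,\dots,R_m)$, so $Dp\le1$.

We next show that $\max\{\alpha,p\}\ge p_0$ is needed. Let $0<\alpha<p_0<1$, $e=p_0/(1-p_0)$ and $R>0$. On $\Omega=(-1,1)$ consider \eqref{hom} with
\[
L(\xi)=\max\Big\{0,\ \tfrac12-\tfrac12|\xi|^{-e},\ 2-R|\xi|^{-e}\Big\}.
\]
Then (L1) holds with $D=1$. Condition (L2) holds with $k=1$, because $G$ is a maximum of affine functions of $r$. Put $\rho(x)=1-|x|$ and, following Hopf's formula,
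\[
u_R(x,t)=\min_{0\le P\le R^{1/e}}\big[P\rho(x)+t(1-L(P))\big].
\]
This function is positive in $Q$ and vanishes on $\partial Q$. It is a minimum of affine solutions, hence a supersolution.

It is also a subsolution. The gradient $(\xi,\eta)$ of a function touching $u_R$ from above is a convex combination of gradients $(\pm P,1-L(P))$ with $P$ minimizing. If $\bar P$ is the same combination of these $P$, then $|\xi|\le\bar P$ and
\[
\bar P\rho+t\eta=u_R\le\bar P\rho+t(1-L(\bar P)).
\]
Hence $\eta\le1-L(\bar P)\le1-L(\xi)$.

As $R\to\infty$, $u_R(0,t)$ tends to $g(t)=\min\{t,\ t/2+Ct^{1-p_0}\}$ for some $C>0$. The function $g(\tau^{1/\alpha})^\alpha-2^{-\alpha}\tau$ is positive, and it tends to $0$ as $\tau\to\infty$ because $\alpha<p_0$. It is therefore not concave on $(0,\infty)$. So for large $R$ the solution $u_R$ does not satisfy \MM{\alpha}{\alpha}.

\appendix
\section{Related facts on viscosity solutions}

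\subsection{Initial behavior}

\begin{lem}\label{lem:init}
Assume {\rm(L1)}. Every subsolution of \eqref{hom} satisfies $u\le t$. Every positive solution satisfies $u(x_0,t)/t\to1$ as $t\to0$, for each $x_0\in\Omega$.
\end{lem}

\begin{proof}
A positive maximum of $u-(1+\vep)t$ on $\ol\Omega\times[0,t_1]$ would give $1+\vep\le1$ by Lemma~\ref{lem:past}. This proves the first assertion.

Let $\ol{B_R(x_0)}\subset\Omega$, $t_0>0$ and $0<\vep<1$. Put $z=1-|x-x_0|^N/R^N$, $a=(1-\vep)(t-t_0)$ and $\phi=az^D$. For $x\in B_R(x_0)$ and $t>t_0$, (L1) gives
\[
L(\phi,\nabla\phi,\nabla^2\phi)=L\Big(1,\ Da^{1/D}\nabla z,\ Da^{2/D}\big(z\nabla^2z+(D-1)\nabla z\otimes\nabla z\big)\Big).
\]
Here $|\nabla z|$ is a multiple of $|x-x_0|^{N-1}$, and the matrix is $O(a^{2/D}|x-x_0|^{N-2})$. By \eqref{sing} there is $\delta>0$, independent of $t_0$, such that $\partial_t\phi+L<1$ in $B_R(x_0)\times(t_0,t_0+\delta]$. On the parabolic boundary of this cylinder $\phi=0<u$. A first point of contact would contradict Lemma~\ref{lem:past}; at $x=x_0$ one uses a flat minorant $a-C|x-x_0|^N$ of $\phi$. Letting $t_0\to0$ gives $u(x_0,t)\ge(1-\vep)t$ for $t\le\delta$.
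\end{proof}

\subsection{Comparison}

\begin{lem}\label{lem:comp}
Assume {\rm(L1)} and {\rm(L2)}, and that $L^+$ is nondecreasing in $r$ or $\Omega$ is convex. Let $u$ be a positive solution and $U$ a subsolution of \eqref{hom} in $Q=\Omega\times(0,\infty)$. Suppose that $0\le\partial_t\phi\le1$ at every point of $\{U>0\}$ where an admissible $\phi$ touches $U$ from above. Then $U\le u$.
\end{lem}

\begin{proof}
If $L^+$ is nondecreasing in $r$, let $\psi(r)=r$ and $w=u$. If $\Omega$ is convex, we may assume $0\in\Omega$, and we let $\psi=\log$ and
\[
w(x,t)=s^Du\big(x/s,\ (t+s-1)/s^D\big),\qquad s>1.
\]
This function is positive and solves the equation in a neighborhood of $\ol Q$, and it tends to $u$ as $s\to1$. In both cases it suffices to show that $U\le w$.

If not, there are $t_1,\vep>0$ such that $\psi(U)-\psi(w)-\vep/(t_1-t)$ has a positive maximum on $\ol\Omega\times[0,t_1)$. All its maximum points lie in $\{U>0\}\subset Q$. Maximize
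\[
\psi(U(x,t))-\psi(w(y,t'))-\frac\vep{t_1-t}-j|x-y|^N-j(t-t')^2
\]
over $x,y\in\ol\Omega$, $0\le t<t_1$ and $0\le t'\le t_1$. For large $j$ both maximizing points lie in $\Omega\times(0,t_1)$, and $A:=U(x,t)>B:=w(y,t')$. We obtain jets $(\eta,\xi,X)$ of $\psi(U)$ from above and $(\eta',\xi,X')$ of $\psi(w)$ from below, with $\eta>\eta'$ and $X\le X'$. If $x\ne y$, they come from the theorem on sums and $\xi\ne0$. If $x=y$, they come from flat test functions, and $\xi$, $X$, $X'$ vanish.

In the first case $\eta\le1$ and $L(A,\xi,X)\le1-\eta$. Hence
\[
1-\eta'\le L(B,\xi,X')\le L^+(A,\xi,X)\le1-\eta,
\]
a contradiction. In the second case put $S=X+\xi\otimes\xi$. Then $0\le A\eta\le1$ and $L(A,A\xi,AS)\le1-A\eta$. By ellipticity and \eqref{subhom},
\[
1-B\eta'\le L(B,B\xi,BS)\le L^+(A,A\xi,AS)\le1-A\eta\le1-B\eta,
\]
again a contradiction.
\end{proof}

\end{document}
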